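# Inheritance principle at finite coupling and beyond the planar limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the inheritance principle for large $N$ theories on a compact space without using Feynman diagrams, a Lagrangian or center symmetry. We assume a gap, a free energy of order one, and the usual large $N$ counting at a single temperature. At that and all lower temperatures, connected $n$-point functions of single-trace operators then equal the sum over images of the vacuum ones up to $O(N^{-n+\epsilon})$, and the exponent is optimal. The proof rests on an exact finite $N$ formula for the difference. If the theory also has a $1/N$ expansion and a Fock spectrum, we express the difference at every order in $1/N$ through connected vacuum correlators. Its leading term is a determinant over single-trace states.

## 1. Introduction

Large $N$ gauge theories on a compact space such as $S^3$ have a confined phase whose free energy is of order one [1,2]. Furuuchi [3] and Brigante, Festuccia and Liu [4] found that in this phase planar thermal correlators are obtained from the vacuum ones by summing over images in Euclidean time. The proof of this "inheritance principle" in [4] applies to $SU(N)$ theories with adjoint matter, order by order in the 't Hooft coupling. It uses the vanishing of the Polyakov loops to constrain the winding of each propagator, and it stops at the planar level.

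Our aim is to remove these restrictions. Let $G_\beta$ and $G_0$ be the *connected* Euclidean $n$-point functions of single-trace operators at inverse temperature $\beta$ and in the vacuum. Both are taken at the same finite $N$ and are normalized to have natural size $N^{2-n}$. For times distinct modulo $\beta$, define

$$
\delta G_\beta=G_\beta(\tau_1,\dots,\tau_n)-\sum_{m_1,\dots,m_{n-1}\in\mathbb Z}G_0(\tau_1-m_1\beta,\dots,\tau_{n-1}-m_{n-1}\beta,\tau_n).\tag{1.1}
$$

We set the vacuum energy to zero and make three assumptions.

1. *Gap.* The vacuum is unique, and all other states have energy at least $\Delta>0$, with $\Delta$ independent of $N$.
2. *Confinement.* For some $\beta_0$, $Z(\beta_0)={\rm Tr}\,e^{-\beta_0H}\le Z_*$, with $Z_*$ independent of $N$.
3. *Large $N$ counting.* At $\beta_0$, connected Wightman functions of $n\ge2$ single-trace operators, smeared in real time with any fixed Schwartz function, are $O(N^{2-n})$.

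The third assumption is only an upper bound, of the kind also expected in the deconfined phase, where inheritance fails. We will show that for all $n\geq1$, $\beta\ge\beta_0$ and $\epsilon>0$,

$$
\delta G_\beta=O(N^{-n+\epsilon}).\tag{1.2}
$$

This follows from an identity valid at finite $N$,

$$
\delta G_\beta=N^{-n}\,\partial_{j_1}\cdots\partial_{j_n}R\,\big|_{j=0},\qquad R=\log{\rm Tr}\,e^{-\beta(H-\tilde K)}.\tag{1.3}
$$

Here $\tilde K$ is an explicit polynomial in sources $j_i$. It is built from nested commutators of the operators and annihilates the vacuum.

The same identity gives the non-planar corrections. Suppose that the theory also has a $1/N$ expansion and a Fock spectrum, in the sense stated in section 4. For $\beta>\beta_0$ we show that, to all orders in $1/N$, $e^R$ is the partition function of a gas of single-trace quanta whose vertices are computed from connected vacuum correlators. In particular

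$$
\delta G_\beta=-N^{-n}\,\partial_{j_1}\cdots\partial_{j_n}\,{\rm tr}\log\left(1-e^{-\beta(E-k)}\right)\Big|_{j=0}+O(N^{-n-1}).\tag{1.4}
$$

The trace runs over single-trace states, with the usual signs for fermions. The matrix $E$ contains their planar energies, and the term of degree $r$ in $k$ is an integral of a planar vacuum $(r+2)$-point function.

The closest earlier non-perturbative result is that of Kovtun, Ünsal and Yaffe [6], who treated large $N$ temperature independence [5] as a case of volume independence. They obtained it for leading order connected correlators of $U(N)$ gauge theories on tori with unbroken center symmetry. Beyond the planar level, the perturbative expansion was organized into vortex diagrams in [7], and the correction to a thermal two-point function from quartic couplings in AdS was found in [8]. For sparse two-dimensional CFTs, Kraus, Sivaramakrishnan and Snively [9] showed, under further assumptions, that light states determine the thermal one- and two-point functions at each order. Equations (1.2)–(1.4) hold for every $n$, use neither center symmetry nor modular invariance, and give the deviation from inheritance in terms of gauge invariant vacuum data. Characterizing a large $N$ theory by its spectrum and factorization alone follows [10].

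At finite coupling our assumptions are the standard properties of a confined large $N$ theory. We do not derive them from a four-dimensional Lagrangian. Given them, the non-renormalization theorems of $\mathcal N=4$ super-Yang-Mills (SYM) theory survive in the confined phase at any coupling, and (1.4) gives their first violation.

Section 2 derives the exact formula (1.3). Section 3 proves (1.2), and section 4 treats the non-planar corrections. Section 5 contains the string theory interpretation and some remarks.

## 2. Correlation functions at finite $N$

Consider a sequence of quantum systems labelled by $N$, with vacuum $\Omega$. For a gauge theory the Hilbert space consists of the singlet states on the compact space. By single-trace operators we mean a list of operators $\mathcal O$, labelled independently of $N$ and closed under conjugation, with $\langle\mathcal O\rangle_0=0$. Spatial positions or harmonics are part of the label. We write formulas for bosons and give the changes for fermions at the end of the section.

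At each fixed $N$ we require that $Z(\beta)<\infty$ for all $\beta>0$, and that $(1+H)^{-p}\mathcal O(1+H)^{-p}$ be bounded for some $p$. These regularity conditions need not be uniform in $N$. Of the three assumptions, this section uses only the gap.

Write $X(\tau)=e^{\tau H}Xe^{-\tau H}$. A *smeared product* is an operator

$$
\int d^nt\,F(t_1,\dots,t_n)\,\mathcal O_1(it_1)\cdots\mathcal O_n(it_n).\tag{2.1}
$$

Test functions $F$ will always be Schwartz and independent of $N$. Commuting $H$ through a smeared operator only differentiates its test function. Smeared products therefore preserve the common domain of all powers of $H$ and are bounded by a power of $H$, which justifies the manipulations of traces below.

For a function $m$, let $m(\omega)X$ be the operator with matrix elements $m(E-E')\langle E|X|E'\rangle$. Thus $[H,X]=\omega X$ and $X(\tau)=e^{\tau\omega}X$. Let $\mathcal L_n$ be the span, with $N$-independent coefficients, of the operators

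$$
N^n\int d^nt\,F(t_1,\dots,t_n)\,\big[\mathcal O_1(it_1),[\mathcal O_2(it_2),\dots,\mathcal O_n(it_n)]\cdots\big].\tag{2.2}
$$

This space is closed under conjugation, and the Jacobi identity gives $[\mathcal L_n,\mathcal L_{n'}]\subset\mathcal L_{n+n'}$. It is also preserved by any smooth $m(\omega)$ with polynomially bounded derivatives, since $m$ just multiplies the Fourier transform of $F$.

We first represent the insertions by a smooth periodic source. Take distinct $\tau_i\in(0,\beta)$, and choose $\delta$ so that the intervals $[\tau_i-\delta,\tau_i+\delta]$ are disjoint and lie in $(0,\beta)$. Let $\varphi$ be a smooth function of unit integral supported in $(\delta/2,\delta)$. Let $\theta$ be a smooth step, equal to $0$ for $\omega\le-1$ and to $1$ for $\omega\ge1$. The function

$$
v(s,\omega)=e^{-s\omega}\big[\varphi(s)\theta(\omega)+\varphi(-s)(1-\theta(\omega))\big]
$$

is Schwartz in $\omega$. Taking matrix elements, one checks that

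$$
\int ds\;e^{-(\delta-s)H}\,\big(v(s,\omega)\mathcal O\big)\,e^{-(\delta+s)H}=e^{-\delta H}\mathcal O\,e^{-\delta H}.\tag{2.3}
$$

Now set

$$
V_\tau=N\sum_{i=1}^n j_i\,v(\tau-\tau_i,\omega)\,\mathcal O_i,\qquad \partial_\tau U_\tau=-(H-V_\tau)U_\tau,\qquad U_0=1,\tag{2.4}
$$

with $V_\tau$ extended periodically. We impose $j_i^2=0$, so that all expansions in $j$ terminate. By (2.3), the coefficient of $j_1\cdots j_n$ in $\log{\rm Tr}\,U_\beta$ is $N^nG_\beta$.

Next we make the source static and decouple the vacuum. We use a Euclidean version of the periodic Schrieffer–Wolff transformation [11], with a smooth frequency filter as in [12]. We look for a periodic $S_\tau$ and a constant $K$ such that

$$
e^{-S}(\partial_\tau+H-V)\,e^{S}=\partial_\tau+H-K.\tag{2.5}
$$

With $\nabla S=(\partial_\tau+\omega)S$ and ${\rm ad}\,S=[S,\cdot\,]$, this reads

$$
\nabla S+K=B,\qquad B\equiv e^{-{\rm ad}\,S}V-\sum_{l\ge1}\frac{(-{\rm ad}\,S)^l}{(l+1)!}\nabla S.\tag{2.6}
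$$

The part $B^{(r)}$ of degree $r$ in $j$ involves only lower degrees of $S$. For instance $B^{(1)}=V$ and $B^{(2)}=\frac12[V+K^{(1)},S^{(1)}]$.

Fix a smooth even function $\chi$ supported in $(-\Delta,\Delta)$, with $\chi(0)=1$. Then (2.6) is solved recursively by

$$
K^{(r)}=\frac{\chi(\omega)}{\beta}\int_0^\beta d\tau\,B^{(r)}_\tau,\qquad
S^{(r)}_\tau=\int_0^\beta ds\left[\frac{e^{-s\omega}}{1-e^{-\beta\omega}}-\frac{\chi(\omega)}{\beta\omega}\right]B^{(r)}_{\tau-s}.\tag{2.7}
$$

Indeed, the first term in the bracket is the periodic Green function of $\nabla$, and the second contributes $-K^{(r)}$ to $\nabla S^{(r)}$. Their poles at $\omega=0$ cancel. The bracket is thus smooth, and its $\omega$-derivatives are bounded uniformly for $0\le s\le\beta$. By induction, the coefficients of $S^{(r)}$ and $K^{(r)}$ lie in $\mathcal L_r$.

From (2.5) we get $U_\tau=e^{S_\tau}e^{-\tau(H-K)}e^{-S_0}$. Since $S_\beta=S_0$,

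$$
\log{\rm Tr}\,U_\beta=\beta\langle K\rangle_0+\log{\rm Tr}\,e^{-\beta(H-\tilde K)},\qquad \tilde K\equiv K-\langle K\rangle_0.\tag{2.8}
$$

Because of the filter, $K$ changes energies by less than the gap. Hence

$$
\tilde K|\Omega\rangle=0,\qquad\langle\Omega|\tilde K=0.\tag{2.9}
$$

To identify the first term of (2.8), we evaluate $\log\langle U_{L\beta}\rangle_0$ for a large integer $L$, at fixed $N$, in two ways. By (2.9) and the gap,

$$
\langle U_{L\beta}\rangle_0=e^{L\beta\langle K\rangle_0}\left(\langle e^{S_0}\rangle_0\langle e^{-S_0}\rangle_0+O(L^ne^{-L\beta\Delta})\right),
$$

so $L^{-1}\log\langle U_{L\beta}\rangle_0\to\beta\langle K\rangle_0$. By (2.3), on the other hand, the coefficient of $j_1\cdots j_n$ in $\log\langle U_{L\beta}\rangle_0$ is

$$
N^n\sum_{m_1,\dots,m_n=0}^{L-1}G_0(\tau_1+m_1\beta,\dots,\tau_n+m_n\beta).
$$

If two consecutive times are separated by a large interval $s$, the connected function is $O(e^{-\Delta s})$, because it vanishes when $e^{-sH}$ is replaced by the vacuum projector. The sum in (1.1) therefore converges absolutely, and the last expression divided by $L$ tends to $N^n$ times that sum. So $\beta\langle K\rangle_0$ generates exactly the sum over images, and (2.8) becomes (1.3).

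A solvable illustration is the $U(N)$ gauged oscillator with $d\ge2$ matrices of mass $\mu$. A periodic source $J$ for $N\sum_a{\rm Tr}M_a^2$ replaces $\mu^2$ by $\mu^2-2J(\tau)$. Evolution over one period is then conjugate to that with a constant frequency $\nu$, where $e^{\pm\beta\nu}$ are the Floquet multipliers of $\ddot x=(\mu^2-2J)x$. Without subtracting the one-point function, (2.8) reads

$$
\log{\rm Tr}\,U_\beta=-\tfrac12\,dN^2\beta(\nu-\mu)+\log Z(\beta\nu/\mu).\tag{2.10}
$$

The second term is of order one below the Hagedorn temperature and of order $N^2$ above it [1,2].

Two comments complete this section.

1. Matsubara functions at generic frequencies are known to be determined by nested commutators [13], with extra terms when partial sums of frequencies vanish [14]. In (2.8) those terms are accounted for by the fluctuations of $K$. Bounding these fluctuations is the main task of the next section.

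2. For a fermionic $\mathcal O_i$, take $j_i$ to be Grassmann and its source antiperiodic. Commutators and cumulants become graded, and the images acquire signs $(-1)^{m_i}$. For odd monomials in $j$, set $K=0$ and replace the bracket in (2.7) by $e^{-s\omega}/(1+e^{-\beta\omega})$. The odd terms of $S$ are antiperiodic, but they change sign again when carried around the trace, so (2.8) is unchanged. All coefficients of $K$ are bosonic.

## 3. Correlation functions in the confined phase

Define cumulants by writing $\langle X_1\cdots X_r\rangle$ as a sum over partitions of products of $\kappa({\rm block})$, keeping the order of operators within each block. In any state,

$$
\kappa(\dots,X,X',\dots)-\kappa(\dots,X',X,\dots)=\kappa(\dots,[X,X'],\dots).\tag{3.1}
$$

To see this, subtract the expansions of the two moments. Partitions that separate $X$ from $X'$ cancel. The others are the partitions of the shorter list in which $[X,X']$ is one entry, and (3.1) follows by induction on $r$.

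By (3.1), a cumulant of operators $X_i\in\mathcal L_{n_i}$ is $N^{\sum n_i}$ times a sum of smeared connected functions of $\sum n_i$ single-trace operators. Assumption 3 thus gives

$$
\kappa_{\beta_0}(X_1,\dots,X_r)=O(N^2)\qquad\text{whenever }\textstyle\sum n_i\ge2.\tag{3.2}
$$

This alone would allow $R$ to be of order $N^2$, as it is in the deconfined phase. Confinement gives a much stronger bound. Let $X\in\mathcal L_n$ be Hermitian, and suppose that $Y=X-\langle X\rangle_0$ annihilates $\Omega$. We claim that

$$
\langle Y^p\rangle_\beta=O(N^\epsilon)\qquad\text{for all even }p,\ \ \epsilon>0,\ \ \beta\ge\beta_0.\tag{3.3}
$$

The reason is that (3.2) forces large fluctuations of $Y$ to be Gaussian, whereas $Y$ vanishes with probability at least $1/Z_*$.

To prove (3.3) we use Marcinkiewicz's theorem [15]: if the characteristic function of a probability measure is the exponential of a polynomial, the measure is a Gaussian or a point mass. Applying it to limits of cumulants is an idea of Janson [16].

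Let $\kappa_r$ be the $r$-th cumulant of $Y$ at $\beta_0$. Fix an integer $m\ge2$ and put

$$
\sigma=\max_{1\le r\le m}|\kappa_r|^{1/r}.
$$

Suppose that $\sigma\ge N^{2/m}$ along some sequence $N\to\infty$. By (3.2), the cumulants of $Y/\sigma$ of order $r>m$ are $O(N^{2-2r/m})$ and tend to zero. Those of order $r\le m$ have maximum modulus one, and we pass to a subsequence along which they converge. The moments of $Y/\sigma$ then converge to numbers $M_l$ with

$$
\sum_l M_l\,\frac{s^l}{l!}=e^{P(s)},\qquad P\ \text{a nonzero polynomial}.\tag{3.4}
$$

For a polynomial $q$ that is non-negative on the real line, every state contributes non-negatively to $\langle q(Y/\sigma)\rangle_{\beta_0}$. Keeping only the vacuum gives

$$
\langle q(Y/\sigma)\rangle_{\beta_0}-q(0)/Z_*\ge0.
$$

This inequality survives the limit. By Hamburger's theorem, a linear functional that is non-negative on such polynomials is given by a positive measure. The $M_l$ are therefore the moments of a probability measure with an atom of weight at least $1/Z_*$ at the origin.

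The series (3.4) converges everywhere, so this measure has characteristic function $e^{P(it)}$. By Marcinkiewicz's theorem it is a Gaussian or a point mass. Having an atom at the origin, it must be the point mass there. Then $P=0$, contradicting (3.4).

Hence $\sigma<N^{2/m}$ for large $N$, and $\langle Y^p\rangle_{\beta_0}=O(N^{2p/m})$ for $p\le m$. As $m$ is arbitrary, (3.3) holds at $\beta_0$. It extends to $\beta\ge\beta_0$ because $\langle Y^p\rangle_\beta\le Z_*\langle Y^p\rangle_{\beta_0}$ for even $p$.

We now apply this to (1.3). By Dyson's expansion, the coefficient of $j_1\cdots j_n$ in $R$ is a fixed polynomial in integrals of

$$
\langle Y_1(s_1)\cdots Y_r(s_r)\rangle_\beta,\qquad 0\le s_i\le\beta,\quad r\le n.
$$

Here the $Y_i$ are the real and imaginary parts of the coefficients of $\tilde K$. By (2.9) each of them obeys (3.3). Let $\rho=e^{-\beta H}/Z$ and choose an even $p\ge r$. Distributing $\rho$ among the factors, we have

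$$
\langle Y_1(s_1)\cdots Y_r(s_r)\rangle_\beta={\rm Tr}\Big(\rho^{1-r/p}\prod_{i=1}^rY_i(s_i')\,\rho^{1/p}\Big),\qquad s_i'=s_i+(i-1)\frac\beta p .
$$

The frequencies of $Y_i$ lie in $(-\Delta,\Delta)$, so $e^{s\omega}$ may be cut off smoothly outside that interval. This gives $Y_i(s)=\int dt\,g_s(t)Y_i(it)$, with $\int|g_s|\le C$ uniformly in $N$ and in $0\le s\le2\beta$. Hölder's inequality for Schatten norms then yields

$$
\big|\langle Y_1(s_1)\cdots Y_r(s_r)\rangle_\beta\big|\le C^r\prod_i\|Y_i\rho^{1/p}\|_p\le C^r\prod_i\langle Y_i^p\rangle_\beta^{1/p}.\tag{3.5}
$$

The last step is the Lieb–Thirring inequality ${\rm Tr}(BAB)^q\le{\rm Tr}\,B^qA^qB^q$, valid for $A,B\ge0$ and $q\ge1$ [17]. We apply it with $A=Y_i^2$, $B=\rho^{1/p}$ and $q=p/2$, first truncating $Y_i$ to finitely many levels and then removing the truncation at fixed $N$.

Equations (3.3) and (3.5) show that the coefficient of $j_1\cdots j_n$ in $R$ is $O(N^\epsilon)$. This proves (1.2).

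We made no assumption on the size of vacuum correlators. Their counting follows from what we have shown, and we record it for the next section:

$$
\kappa_0(X_1,\dots,X_r)=O(N^2),\qquad X_i\in\mathcal L_{n_i}.\tag{3.6}
$$

For $r=1$, note that $X$ and $\chi(\omega)X$ have the same expectation value in any stationary state. So (3.3) gives $\langle X\rangle_0=\langle X\rangle_{\beta_0}+O(N^\epsilon)$, and (3.2) applies unless $n_1=1$, in which case $\langle X\rangle_0=0$.

For $r\ge2$, let $X_1^-=\theta_-(\omega)X_1$, where $\theta_-$ is smooth, equal to $1$ for $\omega\le-\Delta$ and to $0$ for $\omega\ge0$. Then $\langle\Omega|X_1^-=\langle\Omega|(X_1-\langle X_1\rangle_0)$ and $X_1^-|\Omega\rangle=0$. We may thus replace $X_1$ by $X_1^-$ and move it to the right with (3.1):

$$
\kappa_0(X_1,\dots,X_r)=\sum_{i\ge2}\kappa_0(X_2,\dots,[X_1^-,X_i],\dots,X_r).
$$

Induction on $r$ gives (3.6).

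## 4. Including non-planar corrections

To compute $R$, we add two assumptions.

4. *$1/N$ expansion.* For every Schwartz function $u$, and every $Q$ that is a smeared product or the identity, ${\rm Tr}\big(u(H)e^{-\beta_0H}Q\big)$ has an asymptotic expansion in non-negative integer powers of $1/N$.
5. *Fock spectrum.* There are smeared single-trace operators $b_a^\dagger\in N^{-1}\mathcal L_1$ such that, as $N\to\infty$, the states $b_a^\dagger\Omega$ become orthonormal and $\|(H-E_a)b_a^\dagger\Omega\|\to0$. The spectrum of $H$ converges, with multiplicities, to that of the free oscillator Hamiltonian $H_\infty=\sum_aE_a\alpha_a^\dagger\alpha_a$.

Assumption 4 says that the expansion exists in smooth energy windows. It plays the role of the convergence assumption of [9]. Suitable choices of $u$ give expansions for vacuum correlators and for thermal ones at any $\beta>\beta_0$, and we take such a $\beta$ from now on. Since only integer powers of $N$ occur, (3.3) and hence (1.2) now hold with $\epsilon=0$.

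We first show that high energy states can be cut off. Let $f$ be a smooth function equal to $1$ below $1/2$ and to $0$ above $1$. Each coefficient in assumption 4 is a pointwise limit of continuous linear functionals of $u$, so it is continuous by the Banach–Steinhaus theorem. Moreover $f(E/\Lambda)u(E)\to u(E)$ in Schwartz space as $\Lambda\to\infty$.

At each order in $j$, the operator $e^{-\beta(H-\tilde K)}$ is $e^{-\beta H}$ times a finite combination of smeared products, with coefficients that have expansions in integer powers of $N$. Therefore

$$
e^R\simeq\lim_{\Lambda\to\infty}{\rm Tr}\Big(f(H/\Lambda)\,e^{-\beta(H-\tilde K)}\Big),\tag{4.1}
$$

where $\simeq$ means that the limit exists, and equality holds, separately for each power of $1/N$.

At fixed $\Lambda$, the trace involves only states below any $\Lambda'>\Lambda+n\Delta$. We now map these states to Fock space. Choose $\Lambda'$ not to be a level of $H_\infty$. Let $D$ be the smallest spacing in the finite set consisting of $\Lambda'$ and the distinct levels below it, and put $\eta=D\Delta/3\Lambda'$.

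Keep the finitely many $a$ with $E_a<\Lambda'$. Apply to each $b_a^\dagger$ a smooth filter that equals one at $\omega=E_a$ and is supported within $\eta$ of that point. This preserves assumption 5 and makes $b_a\Omega=0$. Define a map $W$ by the power series identity

$$
W\,e^{z\cdot\alpha^\dagger}|0\rangle=e^{z\cdot b^\dagger}|\Omega\rangle,\tag{4.2}
$$

with $z_a$ Grassmann for fermionic states.

A Fock state $|I\rangle$ of energy $E_I$ has $|I|\le E_I/\Delta$ quanta. The energies in $W|I\rangle$ thus lie within $DE_I/3\Lambda'$ of $E_I$. It follows that $W$ maps states below $\Lambda'$ to states below $\Lambda'$, and that $W^\dagger W$ does not connect Fock states below $\Lambda'$ to those above.

Put $X=H-\tilde K$, and collect the connected vacuum correlators into

$$
\bar z\cdot z+\Phi(\bar z,z)=\sum_{p,q\ge1}\frac{\kappa_0\big((\bar z\cdot b)^{p},(z\cdot b^\dagger)^{q}\big)}{p!\,q!},\qquad
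X_c(\bar z,z)=\sum_{p,q\ge1}\frac{\kappa_0\big((\bar z\cdot b)^{p},X,(z\cdot b^\dagger)^{q}\big)}{p!\,q!},\tag{4.3}
$$

where the powers denote repeated entries. Terms with $p=0$ or $q=0$ would vanish by (2.9) and $b_a\Omega=0$.

By (3.6), the terms of degree $l$ in $\Phi$ and $X_c$ are $O(N^{2-l})$. For the part of $X_c$ containing $H$, one first moves $H$ to the right with (3.1), which replaces one $b^\dagger$ by $\omega b^\dagger$. By assumption 5, the quadratic term of $\Phi$ tends to zero. Taking matrix elements between the states (4.2) gives

$$
W^\dagger W=\;:\!e^{\Phi}\!:\,,\qquad W^\dagger XW=\;:\!X_c\,e^{\Phi}\!:\,,\tag{4.4}
$$

with $\bar z,z$ replaced by $\alpha^\dagger,\alpha$ inside the normal ordering.

In particular $W^\dagger W\to1$ below $\Lambda'$. The two truncated spaces have the same dimension for large $N$, so $W$ is an isomorphism between them. It carries the truncation of $X$ to the operator

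$$
H_F=(W^\dagger W)^{-1}W^\dagger XW\equiv\;:\!h(\alpha^\dagger,\alpha)\!:\,.
$$

Here $h=\sum h_{IJ}\bar z^Iz^J$, and monomials with $E_I>\Lambda'$ or $E_J>\Lambda'$ are dropped throughout. Applying Wick's theorem to $W^\dagger W\,H_F=W^\dagger XW$ and dividing by $e^\Phi$, we obtain a finite linear system,

$$
(1+T)\,h=X_c,\qquad (Th)(\bar z,z)=\Big(e^{\Phi(\bar z,\,z+\partial_{\bar w})-\Phi(\bar z,z)}-1\Big)h(\bar w,z)\Big|_{\bar w=\bar z}.\tag{4.5}
$$

To solve it, measure the coefficient of each monomial of degree $l$ in units of $N^{2-l}$. Consider a term of $T$ with $v$ factors of $\Phi$, of total degree $L$, and with $e\ge v$ derivatives. It has size $N^{2v-L}$ and changes the degree by $L-2e$. In our units it is therefore $O(N^{2(v-e)})$.

Terms with $e>v$ tend to zero. Terms with $e=v$ raise the degree, unless all factors of $\Phi$ are quadratic, in which case they also tend to zero. So $T$ is a bounded, strictly degree-raising matrix plus $o(1)$. For large $N$ the series for $(1+T)^{-1}$ thus converges and is bounded, and

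$$
h=\sum_{m\ge0}(-T)^mX_c,\qquad h_{IJ}=O\big(N^{2-|I|-|J|}\big).\tag{4.6}
$$

Combining this with (4.1), we arrive at

$$
e^{R}\simeq\lim_{\Lambda\to\infty}{\rm Tr}_{\rm Fock}\Big(f\big(H_F|_{j=0}/\Lambda\big)\,e^{-\beta H_F}\Big).\tag{4.7}
$$

Equations (1.3), (4.6) and (4.7) extend the inheritance principle to all orders in $1/N$. Their only input is the set of connected vacuum correlators (4.3). By (4.6), a connected diagram with $\ell$ loops built from the vertices $h_{IJ}$ is $O(N^{2-2\ell})$. The correction of relative order $N^{-2g}$ therefore involves at most $g$ such loops.

It remains to evaluate the leading term. Since $H_F$ annihilates the Fock vacuum on both sides, only terms with $|I|,|J|\ge1$ occur in $h$. By (4.5) and (4.6),

$$
H_F\to\sum_{a,c}\big(E_a\delta_{ac}-k_{ac}\big)\alpha_a^\dagger\alpha_c,\qquad k_{ac}=\lim_{N\to\infty}\kappa_0\big(b_a,K,b_c^\dagger\big).\tag{4.8}
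$$

The limit $k_{ac}$ does not depend on the filter used for $b_a^\dagger$. A change of filter alters $b_a^\dagger\Omega$ by a vector of bounded energy and vanishing norm. On states of bounded energy, $\tilde K$ is bounded uniformly in $N$, by (3.3) with $\epsilon=0$.

The same bound and Fatou's lemma show that the real and imaginary parts of the coefficients of $\sum k_{ac}\alpha_a^\dagger\alpha_c$ have finite even moments in the Gibbs state of $H_\infty$. As in (3.5), each order of the limiting trace in (4.7) is then a trace of a product of Schatten class operators. Its value is unchanged if we replace the energy cutoff by one that keeps finitely many modes $a$ and then remove that cutoff. For finitely many modes the trace is Gaussian, so

$$
R=-{\rm tr}_B\log\big(1-e^{-\beta(E-k)}\big)+{\rm tr}_F\log\big(1+e^{-\beta(E-k)}\big)+O(1/N).\tag{4.9}
$$

The traces run over bosonic and fermionic single-trace states and are understood as limits over finitely many modes. This proves (1.4).

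For example, take bosonic states, write $k=j_1k_1+j_2k_2+j_1j_2k_{12}$, and let $n_a=(e^{\beta E_a}-1)^{-1}$. The leading corrections to the one- and two-point functions are

$$
\frac\beta N\sum_an_a(k_1)_{aa},\qquad\quad
\frac\beta{N^2}\Big[\sum_an_a(k_{12})_{aa}+\sum_{a,c}\frac{n_c-n_a}{E_a-E_c}(k_1)_{ac}(k_2)_{ca}\Big].\tag{4.10}
$$

When $E_a=E_c$, the quotient is $\beta n_a(1+n_a)$.

## 5. String theory interpretation and discussion

If the theory has a string dual, the two terms of (2.8) have a natural meaning. The first is the vacuum amplitude per period in the uncompactified background with a periodic source. It corresponds to the worldsheets, of any genus, that do not wind the thermal circle. The second, $R$, corresponds to those that do.

Expanding the bosonic part of (4.9) gives $\sum_{w\ge1}w^{-1}{\rm tr}\,e^{-w\beta(E-k)}$. This describes one string travelling $w$ times around the circle in the deformed background. It was suggested in [4] that non-planar violations of inheritance come from winding, and (4.7) and (4.9) compute them. They are analogous to the formula of Dashen, Ma and Bernstein [18] for the free energy in terms of vacuum scattering amplitudes.

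Several remarks follow.

1. In $\mathcal N=4$ SYM theory on $S^3$, the gap follows from the unitarity bound. The vacuum two- and three-point functions of chiral primaries are independent of the coupling [19,20]. By (1.2), their planar thermal counterparts take the free field values at every coupling for which assumptions 2 and 3 hold at the given temperature. No continuation from weak coupling is needed. Protection is in general lost at the next order. For $\mathcal O=H/N$, (4.10) gives the thermal energy $\sum_aE_an_a$, together with its fermionic counterpart, and this depends on the coupling through the anomalous dimensions [21].

2. None of assumptions 1–3 can be omitted from (1.2). Without confinement, (2.10) above the Hagedorn temperature is a counterexample. Without the counting, take one oscillator with $H=\mathcal O=\alpha^\dagger\alpha$. Without the gap, take two levels split by $e^{-N}$ and $\mathcal O=\sigma_x/N$, for which the image sum is exponentially large. The error is also optimal. For $H=\alpha^\dagger\alpha$ and $\mathcal O=(\log N/N)\,\alpha^\dagger\alpha$, all three assumptions hold and $\delta G_\beta\propto(\log N)^nN^{-n}$.

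3. The parameter $N$ enters the proof of (1.2) only through the counting, so $N^2$ may be replaced by any large parameter, such as a central charge. Whenever assumptions 1–3 hold, the result thus covers theories with fundamental matter, singlet vector models, symmetric orbifolds and theories with no known Lagrangian.

4. The BTZ case was left as a question in [4]. Consider modular invariant two-dimensional CFTs on a circle of length $2\pi$ that obey assumptions 1–3 with $N^2=c$. For a sufficiently sparse light spectrum, assumption 2 holds for $\beta_0>2\pi$ [22]. At $\beta\le4\pi^2/\beta_0$ we can exchange the two cycles of the torus and apply (1.2). Connected torus $n$-point functions of scalar single-trace primaries at distinct angles then equal the sum over *spatial* images of the thermal correlators on the line, up to $O(c^{-n/2+\epsilon})$. This is the method of images for the BTZ black hole, and at leading order it gives the extension to higher-point functions anticipated in [9].

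## References

[1] B. Sundborg, "The Hagedorn transition, deconfinement and N=4 SYM theory," hep-th/9908001.

[2] O. Aharony, J. Marsano, S. Minwalla, K. Papadodimas and M. Van Raamsdonk, "The Hagedorn/deconfinement phase transition in weakly coupled large N gauge theories," hep-th/0310285.

[3] K. Furuuchi, "From free fields to AdS: thermal case," hep-th/0505148.

[4] M. Brigante, G. Festuccia and H. Liu, "Inheritance principle and non-renormalization theorems at finite temperature," hep-th/0509117.

[5] A. Gocksch and F. Neri, Phys. Rev. Lett. 50 (1983) 1099.

[6] P. Kovtun, M. Ünsal and L. G. Yaffe, "Volume independence in large $N_c$ QCD-like gauge theories," hep-th/0702021.

[7] M. Brigante, G. Festuccia and H. Liu, "Hagedorn divergences and tachyon potential," hep-th/0701205.

[8] L. F. Alday, M. Koloğlu and A. Zhiboedov, "Holographic correlators at finite temperature," arXiv:2009.10062.

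[9] P. Kraus, A. Sivaramakrishnan and R. Snively, "Black holes from CFT: universality of correlators at large c," arXiv:1706.00771.

[10] S. El-Showk and K. Papadodimas, "Emergent spacetime and holographic CFTs," arXiv:1101.4163.

[11] M. Bukov, M. Kolodrubetz and A. Polkovnikov, "Schrieffer-Wolff transformation for periodically driven systems," arXiv:1510.02744.

[12] M. B. Hastings and X.-G. Wen, "Quasi-adiabatic continuation of quantum states," cond-mat/0503554.

[13] T. S. Evans, Nucl. Phys. B 374 (1992) 340.

[14] F. B. Kugler, S.-S. B. Lee and J. von Delft, "Multipoint correlation functions: spectral representation and numerical evaluation," arXiv:2101.00707.

[15] J. Marcinkiewicz, "Sur une propriété de la loi de Gauss," Math. Z. 44 (1939) 612.

[16] S. Janson, "Normal convergence by higher semi-invariants with applications to sums of dependent random variables and random graphs," Ann. Probab. 16 (1988) 305.

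[17] H. Araki, "On an inequality of Lieb and Thirring," Lett. Math. Phys. 19 (1990) 167.

[18] R. Dashen, S.-K. Ma and H. J. Bernstein, "S-matrix formulation of statistical mechanics," Phys. Rev. 187 (1969) 345.

[19] S. Lee, S. Minwalla, M. Rangamani and N. Seiberg, "Three-point functions of chiral operators in D=4, N=4 SYM at large N," hep-th/9806074.

[20] M. Baggio, J. de Boer and K. Papadodimas, "A non-renormalization theorem for chiral primary 3-point functions," arXiv:1203.1036.

[21] M. Spradlin and A. Volovich, "A pendant for Pólya: the one-loop partition function of N=4 SYM on $R\times S^3$," hep-th/0408178.

[22] T. Hartman, C. A. Keller and B. Stoica, "Universal spectrum of 2d conformal field theory in the large c limit," arXiv:1405.5137.
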